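# Rigidity of non-semisimple link and manifold invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger, Gainutdinov and Runkel found, in an example built from symplectic fermions, that renormalised link invariants attached to a proper tensor ideal can vary continuously with the colouring object. We study this phenomenon for unimodular finite ribbon categories in characteristic zero. We treat all pullback traces and, if cohomology is finitely generated, all modified traces on ideals defined by a support variety. We prove that the derivative of the invariant along a family of colours is linear in the homology class of the longitude of the coloured knot. Hence zero-framed knots, and zero-framed algebraically split links, never distinguish the members of a connected family. For non-zero framing there is no such restriction: after adjoining two pairs of symplectic fermions, the continuous parameters recover the whole universal invariant of the knot. Finally, in a modular category, every ideal other than the projective one gives zero on all three-manifolds with positive first Betti number.

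## 1. Introduction

The three-manifold invariants of Hennings [He] and Lyubashenko [Ly] accept non-semisimple input, but evaluate it with the categorical trace. Modified traces [GPT, GKP1] replace this trace by one defined only on a tensor ideal. In [DGGPR] the two constructions were combined, giving an invariant $L'_{\mathsf t}(M,T)$ for each ideal $\mathcal I$ with modified trace $\mathsf t$. Here $T$ is a ribbon graph in the three-manifold $M$ with an edge coloured in $\mathcal I$.

Most work has concerned the ideal of projective objects. Intermediate ideals were explored by Berger, Gainutdinov and Runkel [BGR]. For two pairs of symplectic fermions they found objects $P_\mu$, $\mu\in\mathrm{Mat}_2(\mathbb C)$, with identical composition factors, for which the $n$-framed unknot has invariant $2n(1+\det\mu)$. They also showed that neither the projective ideal nor the whole category can see such a parameter.

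We answer two questions raised by this example:

(a) Which knots and links are able to see continuous parameters, and how much can one learn from them?

(b) Can intermediate ideals, like the projective ideal, overcome the vanishing of Lyubashenko's invariant for positive first Betti number?

Our standing assumption is

$$\mathcal C:\ \text{a unimodular finite ribbon category over an algebraically closed field }k.$$

Whenever a manifold other than $S^3$ occurs, $\mathcal C$ is also twist non-degenerate.

### 1.1. Families of colours

Write $\mathcal C$ as the category of finite-dimensional modules over a finite-dimensional algebra $\Gamma$. Let $B$ be a smooth connected affine curve with coordinate ring $\mathcal O$. A *family* over $B$ is a $\Gamma\otimes\mathcal O$-module $\mathbb X$ which is finitely generated and projective over $\mathcal O$. Its members are the fibres $X_s$, $s\in B$. Two points of a connected variety can be joined by a chain of images of such curves, so nothing is lost by restricting to curves.

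We consider two classes of pairs $(\mathcal I,\mathsf t)$.

**(P)** *Pullbacks.* Let $F:\mathcal C\to\mathcal D$ be a pivotal tensor functor to a pivotal finite tensor category, and let $\mathsf t^{\mathcal D}$ be a right modified trace on $\mathrm{Proj}(\mathcal D)$. Then $\mathcal I$ consists of the objects with projective image, and $\mathsf t_X(f)=\mathsf t^{\mathcal D}_{FX}(Ff)$. This construction is due to [FOG]. It includes the ideals obtained from quasi-Hopf subalgebras in [BGR].

**(S)** *Support ideals.* Suppose that $R=\mathrm{Ext}^{\mathrm{even}}(\mathbf 1,\mathbf 1)$ is a finitely generated algebra and that all $\mathrm{Ext}^*(X,X')$ are finitely generated over $R$. The support of $X$ is the zero set of the annihilator of $\mathrm{Ext}^*(X,X)$, see [BPW]. Then $\mathcal I$ consists of the objects supported in a fixed non-empty closed cone in $\mathrm{Spec}\,R$, and $\mathsf t$ is *any* modified trace on $\mathcal I$.

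Let $K\subset M$ be a framed oriented knot, and let $\ell$ be the parallel of $K$ determined by the framing. We write $K(X)$ for $K$ coloured by $X$. Cutting $K$ open gives its universal invariant $z_{M,K}\in\mathrm{End}(\mathrm{id}_{\mathcal C})$.

**Theorem 1.1.** *Let $\operatorname{char}k=0$, let $(\mathcal I,\mathsf t)$ be of type* (P) *or* (S), *and let $(X_s)_{s\in B}$ be a family with all members in $\mathcal I$.*

1. *Let $T$ be a closed ribbon graph in $M\setminus K$, possibly empty. If $\ell=0$ in $H_1(M\setminus(K\cup T);\mathbb Q)$, then $L'_{\mathsf t}(M,K(X_s)\cup T)$ is independent of $s$.*

2. *For each vector field $\partial$ on $B$ there is a linear map $\kappa:\mathrm{End}(\mathrm{id}_{\mathcal C})\to\mathcal O$ such that, for every $M$ and every rationally null-homologous framed knot $K\subset M$,*
$$\partial\, L'_{\mathsf t}(M,K(X_s))=\mathrm{lk}(K,\ell)\cdot\kappa(z_{M,K}).$$

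In particular, modified dimensions are constant in families. So are the invariants of zero-framed knots in $S^3$, and those of zero-framed links with vanishing linking numbers. The variation observed in [BGR] is therefore necessarily an effect of the framing.

The framing nevertheless gives access to a great deal of information. Let $\mathsf Q=\mathsf Q(2,\beta)$ be the symplectic fermion quasi-Hopf algebra of [BGR, Sec. 5], and let $\tau$ be the modified trace on $\mathrm{Proj}(\mathcal C)$.

**Theorem 1.2.** *Let $k=\mathbb C$. The category $\mathcal C\boxtimes\mathsf Q\text{-mod}$ has a pair $(\mathcal I,\mathsf t)$ of type* (P) *with the following property. For each projective $P\in\mathcal C$ there are objects $X_a\in\mathcal I$, depending algebraically on $a\in\mathrm{End}(P)$, such that an $n$-framed knot $K\subset S^3$ coloured by $X_a$ has renormalised invariant*
$$2n\;\tau_P\big((z_K)_P\circ(1+a)\big).$$
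*Here $z_K$ is the universal invariant of $K$ computed in $\mathcal C$. For $n\neq0$ these numbers determine $z_K$.*

The coefficients of $z_K$ are known as logarithmic invariants [MN, BBG]. By Theorem 1.2, all of them are determined by renormalised invariants of the knot itself, with no coupons inserted.

### 1.2. Three-manifolds

Ohtsuki [Oh] and Kerler [Ke] showed that the non-semisimple Hennings–Lyubashenko invariants vanish when $b_1(M)>0$. The projective ideal removes this obstruction [DGGPR]. Our last result says that no other ideal does.

**Theorem 1.3.** *Let $\mathcal C$ be modular, in any characteristic. Let $\mathsf t$ be any modified trace on any non-zero tensor ideal $\mathcal I\neq\mathrm{Proj}(\mathcal C)$. If $b_1(M)>0$, then $L'_{\mathsf t}(M,T)=0$ for every $\mathcal I$-admissible ribbon graph $T\subset M$.*

### 1.3. Method and scope

In Section 2 we express $\mathsf t$ through $\tau$ and an auxiliary object $A$ which makes $A\otimes X$ projective. Projective objects do not deform, so the variation of the colour is carried by a single endomorphism of $A\otimes X$. In Section 3 we differentiate this endomorphism. In Section 4 we show that the derivative sees an $A$-coloured strand only through its homology class. Sections 5 and 6 prove Theorems 1.3 and 1.2.

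Several ingredients have known sources. The object $A$ in Proposition 2.3 is Rickard's idempotent module [Ri], and our presentations resemble the trace tuples of [GKP2]. The extensions in Proposition 3.1 are Carlson's, see [BPW]. Section 4 uses the calculus of bottom tangles [Ly, Ha].

Theorem 1.1 does not cover every modified trace on every tensor ideal. Its proof applies whenever the conclusion of Proposition 3.1 holds. We also do not address the conjecture in [BGR, Sec. 3.4] on Lyubashenko's invariant of manifolds without graphs.

**Conventions.** Three-manifolds are closed, connected and oriented. Monoidal categories are treated as strict. The braiding is $c$ and the twist is $\theta$. The coend is $\mathcal L=\int^W W^\vee\otimes W$, with dinatural transformation $j$, unit $u$, coproduct $\Delta$ and integral $\Lambda$. Sections 2 and 5 hold in any characteristic; elsewhere $\operatorname{char}k=0$.

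## 2. Presentations of modified traces

### 2.1. The trace on projective objects

Projective and injective objects of $\mathcal C$ coincide, and every non-zero ideal contains $\mathrm{Proj}(\mathcal C)$ [BGR, Sec. 2.2]. By [GKP2, Thm. 5.5, Cor. 5.6], $\mathrm{Proj}(\mathcal C)$ carries a non-zero modified trace $\tau$, unique up to a scalar. For $P$ projective and $X$ arbitrary, the pairing
$$\mathcal C(X,P)\times\mathcal C(P,X)\to k,\qquad(f,g)\mapsto\tau_P(fg)$$
is non-degenerate. As $\mathcal C$ is ribbon, modified traces are compatible with both partial traces.

Let $\widehat{\mathcal C}$ be the category of all $\Gamma$-modules. The tensor product, the braiding and all natural transformations extend to $\widehat{\mathcal C}$ by taking directed unions. The projective objects of $\widehat{\mathcal C}$ are the direct sums of projective objects of $\mathcal C$, and these are also the injective objects.

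Call a morphism *finite* if its image has finite length. The trace $\tau$ extends to finite endomorphisms of projective objects of $\widehat{\mathcal C}$. It satisfies $\tau(fg)=\tau(gf)$ whenever one factor is finite, and it is compatible with partial traces over objects of $\mathcal C$.

Given $A\in\widehat{\mathcal C}$, $\eta:\mathbf 1\to A$ and $\varepsilon:A\to\mathbf 1$, the formula
$$\mathsf t^{\varepsilon}_X(f)=\tau_{A\otimes X}(\eta\varepsilon\otimes f)\tag{2.1}$$
defines a modified trace on the ideal $\mathcal I_A=\{X\in\mathcal C\mid A\otimes X\text{ is projective}\}$.

**Definition 2.1.** The triple $(A,\eta,\varepsilon)$ is a *presentation* of $(\mathcal I,\mathsf t)$ if $\mathcal I\subset\mathcal I_A$ and $\mathsf t$ is the restriction of $\mathsf t^\varepsilon$.

### 2.2. Pullback ideals

**Proposition 2.2.** *A pair of type* (P) *with $\mathcal I\ne0$ has a presentation with $A\in\mathcal C$.*

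*Proof.* Let $A$ be the value at $\mathbf 1$ of the right adjoint of $F$, and let $\eta$ be the unit of the adjunction. Adjunction and duality give natural isomorphisms
$$\mathcal C(X,A\otimes Y)\cong\mathcal D(FX,FY),\qquad h\mapsto h^\flat .$$
They satisfy $(\eta\otimes f)^\flat=Ff$. Since $F$ is pivotal, they commute with right partial traces.

If $X\in\mathcal I$, then $\mathcal C(-,A\otimes X)\cong\mathcal D(F-,FX)$ is exact, so $A\otimes X$ is projective. By non-degeneracy of $\tau$ there is a unique $\varepsilon_X:A\otimes X\to X$ with
$$\mathsf t^{\mathcal D}_{FX}(h^\flat)=\tau_{A\otimes X}(h\circ\varepsilon_X)\quad\text{for all }h:X\to A\otimes X.$$
Cyclicity of the two traces shows that $\varepsilon_X$ is natural in $X\in\mathcal I$. The partial trace property shows that $\varepsilon_{X\otimes V}=\varepsilon_X\otimes\mathrm{id}_V$ for $V\in\mathcal C$.

The ideal $\mathcal I$ contains all projectives, and $A\otimes-$ is exact. Hence $\varepsilon_X$ extends uniquely to a natural transformation on $\mathcal C$, and the last identity persists. Thus $\varepsilon_X=\varepsilon\otimes\mathrm{id}_X$ with $\varepsilon=\varepsilon_{\mathbf 1}$. Taking $h=\eta\otimes f$ gives (2.1). ∎

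### 2.3. Thick ideals

An ideal is *thick* if it contains the third term of a short exact sequence whenever it contains the other two. The ideals in (S) are thick.

**Proposition 2.3.** *Every modified trace $\mathsf t$ on a non-zero thick ideal $\mathcal I$ has a presentation.*

*Proof. Step 1: the object $A$.* Put $A_0=\mathbf 1$. Let $A_{n+1}$ be the universal extension
$$0\to A_n\to A_{n+1}\to\textstyle\bigoplus_{(Y,\xi)}Y\to0,$$
where $Y$ runs over representatives of the objects of $\mathcal I$ and $\xi\in\mathrm{Ext}^1(Y,A_n)$. Let $A=\bigcup_nA_n$, and let $\eta$ be the inclusion of $A_0$.

Then $\mathrm{Ext}^1(Y,A)=0$ for $Y\in\mathcal I$. Ideals are closed under duals, so for $X\in\mathcal I$ and $W\in\mathcal C$ we get
$$\mathrm{Ext}^1(W,A\otimes X)=\mathrm{Ext}^1(W\otimes X^\vee,A)=0.$$
By Baer's criterion $A\otimes X$ is injective, hence projective.

Moreover, every finite-length subobject $N\subset A_n/\mathbf 1$ lies in a subobject belonging to $\mathcal I$. To see this by induction, enlarge $N$ so that its image in $A_n/A_{n-1}$ is a finite partial sum $Y'$. The intersection $N\cap(A_{n-1}/\mathbf 1)$ lies in some $N_0\subset A_{n-1}/\mathbf 1$ with $N_0\in\mathcal I$. Then $N+N_0$ is an extension of $Y'$ by $N_0$.

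*Step 2: reduction to linear algebra.* For any modified trace on $\mathcal I$, the partial trace property gives $\mathsf t_X(f)=\mathsf t_Z(ag)$, where
$$Z=X\otimes X^\vee,\qquad a=\mathrm{coev}_X,\qquad g=\widetilde{\mathrm{ev}}_X\circ(f\otimes\mathrm{id}).$$
It therefore suffices to find $\varepsilon$ with $\mathsf t_Z(ag)=\mathsf t^\varepsilon_Z(ag)$ for all $Z\in\mathcal I$, $a:\mathbf 1\to Z$ and $g:Z\to\mathbf 1$.

Choose a projective presentation $Q_1\xrightarrow{d}Q_0\xrightarrow{h}A\to0$. The trace $\tau$ identifies $\mathrm{Hom}(Q_i,\mathbf 1)$ with the full linear dual of $\mathrm{Hom}(\mathbf 1,Q_i)$. It thus identifies $\mathrm{Hom}(A,\mathbf 1)$ with the dual of
$$V=\operatorname{coker}\big(\mathrm{Hom}(\mathbf 1,Q_1)\to\mathrm{Hom}(\mathbf 1,Q_0)\big).$$
Lift $\mathrm{id}\otimes g:A\otimes Z\to A$ to $Q_0$, and precompose with $\eta\otimes\mathrm{id}$. This gives $b:Z\to Q_0$ with $hb=\eta g$. By cyclicity,
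$$\mathsf t^\varepsilon_Z(ag)=\tau_{Q_0}(ba\,\varepsilon h).$$
So $\mathsf t^\varepsilon_Z(ag)$ is the value of $\varepsilon$ on the class $v(a,g)=[ba]\in V$.

These classes form a subspace of $V$, since one can take direct sums of the objects $Z$. If $v(a,g)=0$ implies $\mathsf t_Z(ag)=0$, then $v(a,g)\mapsto\mathsf t_Z(ag)$ is a well-defined linear form. Any extension of it to $V$ is the required $\varepsilon$.

*Step 3: the implication.* Suppose $ba=da'$ with $a':\mathbf 1\to Q_1$. The image of $a'$ lies in a finite-length summand $Q_1'$. Replace $Z,a,g,b$ by $Z\oplus Q_1'$, $(a,a')$, $(g,0)$, $(b,-d)$. This preserves $\mathsf t_Z(ag)$ and the relation $hb=\eta g$, and achieves $ba=0$.

Choose a finite-length summand $Q'\subset Q_0$ containing the image of $b$. By Step 1, its image in $A/\mathbf 1$ lies in a subobject $Y\in\mathcal I$. Let $Q''$ be a projective cover of the preimage of $Y$ in $A$. The kernel $N$ of the epimorphism $Q'\oplus Q''\to Y$ belongs to $\mathcal I$.

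The map $Q'\oplus Q''\to A$ restricts to a map $g':N\to\mathbf 1$. Also, $(b,0)$ factors through a map $b':Z\to N$. We have $g=g'b'$ and $b'a=0$, whence $\mathsf t_Z(ag)=\mathsf t_N(b'ag')=0$. ∎

### 2.4. Restriction to the projective ideal

The next lemma extends the vanishing of modified dimensions of projectives in [GKP1], and a computation in [BGR, Sec. 5.3].

**Lemma 2.4.** *If $\mathcal I$ contains a non-projective object, then every modified trace on $\mathcal I$ vanishes on $\mathrm{Proj}(\mathcal C)$.*

*Proof.* Otherwise we may assume that $\mathsf t$ restricts to $\tau$. For $X\in\mathcal I$, choose an epimorphism $p:P\to X$ and a monomorphism $i:X\to P'$ with $P,P'$ projective.

If $b:X\to P$ satisfies $ipb=0$, then $pb=0$, so $\tau_P(bp)=\mathsf t_X(pb)=0$. Thus $p$ annihilates the kernel of $(ip)_*:\mathcal C(X,P)\to\mathcal C(X,P')$. By non-degeneracy, $p$ lies in the image of the transposed map. That is, $p=hip$ for some $h:P'\to X$. Then $hi=\mathrm{id}_X$, so every $X\in\mathcal I$ is projective, a contradiction. ∎

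## 3. Families of objects

### 3.1. Projectivity in families

Put $\Gamma_{\mathcal O}=\Gamma\otimes\mathcal O$. A $\Gamma_{\mathcal O}$-module is an object of $\widehat{\mathcal C}$ with an action of $\mathcal O$, so it can be tensored with objects of $\widehat{\mathcal C}$.

A family $\mathbb Y$ with projective fibres is a projective $\Gamma_{\mathcal O}$-module. Indeed, let $\mathbb N$ be the kernel of an epimorphism from a finitely generated free module onto $\mathbb Y$. The finitely generated $\mathcal O$-module $\mathrm{Ext}^1(\mathbb Y,\mathbb N)$ vanishes, because its fibre at $s$ embeds in $\mathrm{Ext}^1(Y_s,N_s)=0$.

**Proposition 3.1.** *In the situation of Theorem 1.1, with $\mathcal I\neq0$, there is a presentation $(A,\eta,\varepsilon)$ such that $A\otimes\mathbb X$ is a projective $\Gamma_{\mathcal O}$-module.*

*Proof.* In case (P), use Proposition 2.2 and the preceding observation.

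In case (S), use Proposition 2.3. Let $\zeta_1,\dots,\zeta_r\in R$ be homogeneous equations of positive degree for the cone defining $\mathcal I$. Put $E=\mathrm{Ext}^*_{\Gamma_{\mathcal O}}(\mathbb X,\mathbb X)$.

The radical of $\Gamma$ gives a finite filtration of $\mathbb X$. Its layers are sums of modules $S\otimes U$, with $S$ simple and $U$ a finitely generated $\mathcal O$-module. Each $U$ has a projective resolution of length at most one. Hence $E$ is finitely generated over $R\otimes\mathcal O$.

For $s\in B$, the fibre $E/\mathfrak m_sE$ embeds in $\mathrm{Ext}^*(X_s,X_s)$, on which each $\zeta_i$ is nilpotent. By the Nullstellensatz each $\zeta_i$ is nilpotent on $E$. Passing to powers, we may assume that $\zeta_iE=0$.

Let $n_i$ be the degree of $\zeta_i$. Represent $\zeta_i$ by an extension
$$0\to\mathbf 1\to C_i\to\Omega^{n_i-1}(\mathbf 1)\to0 .$$
It splits after tensoring with $\mathbb X$. So $\mathbb X$ is a direct summand of $C\otimes\mathbb X$, where $C=C_1\otimes\dots\otimes C_r$.

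The object $C_i$ is supported in $\{\zeta_i=0\}$, so $C\in\mathcal I$. Thus $A\otimes C$ is a direct sum of projective objects of $\mathcal C$. It follows that $A\otimes C\otimes\mathbb X$ is projective, and so is its summand $A\otimes\mathbb X$. ∎

Fix such a presentation, and put
$$Q=A\otimes\mathbb X,\qquad e=\eta\varepsilon\otimes\mathrm{id}_{\mathbb X}\in\mathrm{End}(Q).$$
For $\Gamma_{\mathcal O}$-modules, call a morphism finite if its image is finitely generated. The endomorphism $e$ is finite.

Extend $\tau$ $\mathcal O$-linearly to finite endomorphisms of projective $\Gamma_{\mathcal O}$-modules. This extension has the properties listed in Section 2.1 and commutes with passing to fibres. For $y\in\mathrm{End}(\mathrm{id}_{\mathcal C})$, set
$$\chi(y)=\tau_Q(y_Q\circ e)\in\mathcal O .$$
By naturality, $y_Qe=\eta\varepsilon\otimes y_{\mathbb X}$. So $\chi(y)$ is the function $s\mapsto\mathsf t_{X_s}(y_{X_s})$, which is therefore regular.

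### 3.2. Connections

Fix a derivation $\partial$ of $\mathcal O$. A *connection* on a $\Gamma_{\mathcal O}$-module is a $\Gamma$-linear map $\nabla$ with $\nabla(ax)=a\nabla x+(\partial a)x$ for $a\in\mathcal O$. Free modules have connections, and hence so do all projective modules.

For a morphism $f$ between modules with connections, put $\partial f=\nabla f-f\nabla$. This is again a morphism of $\Gamma_{\mathcal O}$-modules, it is finite if $f$ is, and the Leibniz rule holds.

For a finite endomorphism $f$ of a projective module,
$$\partial\,\tau(f)=\tau(\partial f).$$
This is clear for the standard connection on a free module. A change of connection changes $\partial f$ by a commutator, and projective modules are summands of free ones.

Choose a connection $\nabla$ on $Q$. It is a morphism in $\widehat{\mathcal C}$, so it commutes with $y_Q$. Hence
$$\partial\chi(y)=\tau_Q(y_Q\circ\partial e).\tag{3.1}$$

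We need two vanishing results for traces of this form. Call an endomorphism of $Q$ *second order* if it is a composite
$$Q\xrightarrow{E_1}Q'\xrightarrow{E_2}Q,\qquad Q'\text{ projective},\quad E_1e=0,\quad eE_2=0 .$$

**Lemma 3.2.** *If $E$ is second order, then $\tau_Q(E\,\partial e)=0$.*

*Proof.* Choose a connection on $Q'$. Differentiating $E_1e=0$ gives $E_1\,\partial e=-(\partial E_1)e$. Therefore
$$\tau(E_2E_1\,\partial e)=-\tau(E_2(\partial E_1)e)=-\tau(eE_2\,\partial E_1)=0.\qquad∎$$

**Lemma 3.3.** *For every $f\in\mathrm{End}(\mathbb X)$ we have $\tau_Q\big((\mathrm{id}_A\otimes f)\,\partial e\big)=0$.*

*Proof.* Write $\hat f$ for $f$ acting on the last tensor factor. Put $\Psi(G)=\tau(G\hat f)$ and $\psi=\Psi(\partial e)$. We must show that $\psi=0$.

Give $A\otimes Q=A\otimes A\otimes\mathbb X$ the connection $\mathrm{id}_A\otimes\nabla$. Define maps $i_1,i_2:Q\to A\otimes Q$ by inserting $\eta$ in the first or the second slot. Define $p_1,p_2:A\otimes Q\to Q$ by applying $\varepsilon$ to the first or the second slot. Let $\sigma=c_{A,A}^{\pm1}\otimes\mathrm{id}_{\mathbb X}$. All these maps commute with $\hat f$, and
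$$\partial i_1=0,\quad\partial p_1=0,\quad\sigma i_2=i_1,\quad p_2\sigma=p_1,\quad p_1i_2=p_2i_1=e,\quad i_2p_2=\mathrm{id}_A\otimes e.$$
The Leibniz rule gives
$$\sigma\circ(\mathrm{id}_A\otimes\partial e)=\sigma(\partial i_2)\,p_2+i_1\,\partial p_2.\tag{3.2}$$

Choose a finite-length subobject $A'\subset A$ which contains the image of $\eta$, and such that $A'\otimes\mathbb X$ contains the image of $\nabla\circ(\eta\otimes\mathrm{id}_{\mathbb X})$. If $A\in\mathcal C$, simply take $A'=A$. Then $\partial e$ has image in $A'\otimes\mathbb X$, while $\sigma\,\partial i_2$ and $i_1$ have image in the projective module $A'\otimes Q$. The restrictions of $p_2$ and $\partial p_2$ to $A'\otimes Q$ are finite. So we can restrict (3.2) to $A'\otimes Q$ and apply $\Psi$.

On the left, take the partial trace over $A'$. The partial trace of $c^{\pm1}$ is $\theta^{\pm1}$, so the result is $\Psi\big((\theta_A^{\pm1}\otimes\mathrm{id})\,\partial e\big)$. On the right, cyclicity gives
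$$\Psi(\sigma(\partial i_2)p_2)=\Psi(p_1\,\partial i_2)=\Psi(\partial(p_1i_2))=\psi,$$
$$\Psi(i_1\,\partial p_2)=\Psi((\partial p_2)\,i_1)=\Psi(\partial(p_2i_1))=\psi.$$
Hence $\Psi\big((\theta_A^{\pm1}\otimes\mathrm{id})\,\partial e\big)=2\psi$ for both signs. It follows that
$$\Psi\big(((\theta_A+\theta_A^{-1}-2)\otimes\mathrm{id})\,\partial e\big)=2\psi .$$

Now $\theta_A+\theta_A^{-1}-2=(\theta_A-1)(1-\theta_A^{-1})$. Each factor is annihilated by $\eta\varepsilon$ on both sides, because $\theta_{\mathbf 1}=\mathrm{id}$. So $(\theta_A+\theta_A^{-1}-2)\otimes f$ is second order, and Lemma 3.2 gives $2\psi=0$. ∎

## 4. Variation of the invariants

### 4.1. Bichrome graphs

We recall what we need from [DGGPR, Sec. 3]; see also [BGR, Secs. 3.2, 3.3]. Bichrome graphs have blue edges coloured in $\mathcal C$ and uncoloured red edges. There is a ribbon functor $F_\Lambda$ from bichrome graphs to $\mathcal C$, which evaluates each red component by means of the coend and its integral. It is unchanged when an edge slides over a red circle.

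To compute $L'_{\mathsf t}$, present $M$ by a red surgery link $L$ and cut open an edge coloured by some $X\in\mathcal I$. Then apply $\mathsf t_X\circ F_\Lambda$, and multiply by a normalisation factor depending only on $L$. We absorb this factor into $F_\Lambda$.

Given $(M,K,T)$, cut $K$ open. This produces a bichrome graph $G\subset\mathbb R^2\times[0,1]$ in which $K$ runs from bottom to top. Its value is natural in the colour of $K$, and so defines $z\in\mathrm{End}(\mathrm{id}_{\mathcal C})$. For $T=\emptyset$ this is $z_{M,K}$. The invariant under study is
$$L'_{\mathsf t}(M,K(X_s)\cup T)=\chi(z)(s).$$

### 4.2. Test arcs

A *test arc* is a framed oriented arc $\gamma$ in the complement of $G$, with its ends at two fixed neighbouring points of the bottom boundary, to the left of $K$. Colour $\gamma$ by $W$ and $K$ by $X$. Then $F_\Lambda(\gamma\cup G)$ is a morphism $W^\vee\otimes W\otimes X\to X$, dinatural in $W$ and natural in $X$. It induces $g_\gamma:\mathcal L\otimes X\to X$.

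Let $\rho_W=(\mathrm{id}\otimes j_W)(\mathrm{coev}_W\otimes\mathrm{id}):W\to W\otimes\mathcal L$ be the canonical coaction, and put
$$w_\gamma=(\mathrm{id}_W\otimes g_\gamma)\circ(\rho_W\otimes\mathrm{id}_X)\in\mathrm{End}(W\otimes X).$$
This is the value of the graph obtained by bending the left end of $\gamma$ up to the top. For the trivial arc $o$, the parallel $\ell$ of $K$, and the positive meridian $m$ of $K$, we get
$$w_o=\mathrm{id}_W\otimes z_X,\qquad w_\ell=z_{W\otimes X},\qquad w_m=c_{X,W}\,c_{W,X}\circ(\mathrm{id}_W\otimes z_X).\tag{4.1}$$

Since $w_\gamma$ is natural in both variables, we may take $W=A$ and $X=\mathbb X$. Define
$$\mathsf b(\gamma)=\tau_Q\big((w_\gamma-w_o)\,\partial e\big)\in\mathcal O.$$

**Proposition 4.1.** *The function $\mathsf b$ induces a group homomorphism $H_1(M\setminus(K\cup T);\mathbb Z)\to\mathcal O$.*

*Proof. Additivity.* Consider two disjoint arcs $\gamma_1,\gamma_2$ whose pairs of ends lie side by side. They may be linked with each other in any way. Together with $G$ they define a morphism $g:\mathcal L\otimes\mathcal L\otimes X\to X$. Let $\gamma_1\gamma_2$ be the arc obtained by joining their two inner ends by a cup.

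By the definition of the coproduct, $g_{\gamma_1\gamma_2}=g\circ(\Delta\otimes\mathrm{id})$. Since $\rho$ is a coaction, this gives
$$w_{\gamma_1\gamma_2}=(\mathrm{id}_A\otimes g)\circ(\rho_A\otimes\mathrm{id}_{\mathcal L}\otimes\mathrm{id}_{\mathbb X})\circ(\rho_A\otimes\mathrm{id}_{\mathbb X}).$$
Deleting an arc amounts to inserting the unit $u$ in the corresponding argument of $g$. So replacing one of the two copies of $\rho_A$ by $\mathrm{id}_A\otimes u$ gives $w_{\gamma_1}$ or $w_{\gamma_2}$. Replacing both gives $w_o$. With $\bar\rho=\rho_A-\mathrm{id}_A\otimes u$, we obtain
$$w_{\gamma_1\gamma_2}-w_{\gamma_1}-w_{\gamma_2}+w_o=\big[(\mathrm{id}_A\otimes g)(\bar\rho\otimes\mathrm{id}_{\mathcal L}\otimes\mathrm{id}_{\mathbb X})\big]\circ(\bar\rho\otimes\mathrm{id}_{\mathbb X}).$$

Naturality of $\rho$ gives $\bar\rho\,\eta=0$ and $(\varepsilon\otimes\mathrm{id})\bar\rho=0$. The module $A\otimes\mathcal L\otimes\mathbb X\cong\mathcal L\otimes Q$ is projective. So the right-hand side is second order, and Lemma 3.2 yields
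$$\mathsf b(\gamma_1\gamma_2)=\mathsf b(\gamma_1)+\mathsf b(\gamma_2).\tag{4.2}$$

*Self-crossings.* Suppose that $\gamma$ and $\gamma'$ differ by one change of a self-crossing. Choose a point of the arc between the two branches of this crossing. Pull it down to the bottom boundary, between the ends of the arc, and cut there. This gives $\gamma=\gamma_1\gamma_2$ and $\gamma'=\gamma_1'\gamma_2'$, where the changed crossing lies between the first and the second arc. Once the other arc is deleted, $\gamma_i$ and $\gamma_i'$ are isotopic. By (4.2), $\mathsf b(\gamma)=\mathsf b(\gamma')$.

*Framings.* Let $o_\pm$ be the trivial arc with one positive or one negative curl. These differ by a self-crossing change, so $\mathsf b(o_+)=\mathsf b(o_-)$. Their product is isotopic to $o$, so $\mathsf b(o_+)+\mathsf b(o_-)=0$. Hence both values vanish. By (4.2), $\mathsf b$ is independent of the framing.

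*Surgery.* So far, $\mathsf b$ is a homomorphism on the fundamental group of the complement of $G$. It therefore factors through $H_1(S^3\setminus(K\cup T\cup L))$.

Sliding $o$ over a component of $L$ leaves $w_o$ unchanged, and produces an arc in the homology class of the framing curve of that component. Thus $\mathsf b$ vanishes on these curves. The quotient by them is $H_1(M\setminus(K\cup T))$. ∎

### 4.3. Proof of Theorem 1.1

By (3.1) and (4.1), $\partial\chi(z)=\tau_Q(w_\ell\,\partial e)$. By Lemma 3.3, $\tau_Q(w_o\,\partial e)=0$. Consequently
$$\partial\,L'_{\mathsf t}(M,K(X_s)\cup T)=\mathsf b(\ell).\tag{4.3}$$

The group $\mathcal O$ is a $\mathbb Q$-vector space, so $\mathsf b$ extends to rational homology. If $\ell$ is rationally null-homologous in $M\setminus(K\cup T)$, then (4.3) vanishes for every $\partial$. As $B$ is smooth and connected and $\operatorname{char}k=0$, the invariant is constant. This proves (1).

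In the situation of (2), we have $\ell=\mathrm{lk}(K,\ell)\,m$ in $H_1(M\setminus K;\mathbb Q)$. By (4.1), $\mathsf b(m)=\kappa(z)$, where
$$\kappa(y)=\tau_Q\big((c_{\mathbb X,A}\,c_{A,\mathbb X}-\mathrm{id})\circ(\mathrm{id}_A\otimes y_{\mathbb X})\circ\partial e\big).$$
This map does not depend on $(M,K)$, which proves (2). ∎

### 4.4. Consequences

**Corollary 4.2.** *Let $(\mathcal I,\mathsf t)$ be of type* (P). *Consider a link in a rational homology sphere whose linking and self-linking numbers all vanish. As the colours range over objects of bounded length, with one of them in $\mathcal I$, the invariant takes only finitely many values.*

*Proof.* Let $K$ be a component coloured in $\mathcal I$. The other colours enter only through their classes in the Grothendieck ring [BGR, Sec. 3.3]. There are finitely many such classes, so we may fix these colours.

Take $A\in\mathcal C$ as in Proposition 2.2. The proof of Theorem 1.1 applies to all families in $\mathcal I_A\supset\mathcal I$. The objects of $\mathcal I_A$ of bounded length form an open subset of a finite union of module varieties. This set has finitely many connected components, and the invariant is constant on each. ∎

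Every rationally null-homologous knot also has a rigid part, even when its self-linking number is not an integer. Let $\theta=\theta_{\mathrm{ss}}\exp(\mathsf N)$ be the Jordan decomposition of the twist in $\mathrm{End}(\mathrm{id}_{\mathcal C})$.

**Corollary 4.3.** *In the situation of Theorem 1.1(2), put $\lambda=\mathrm{lk}(K,\ell)$ and $z^0=\exp(-\lambda\mathsf N)\,z_{M,K}$. Then*
$$L'_{\mathsf t}(M,K(X_s))=\mathsf t_{X_s}(z^0)+\sum_{r\ge1}\frac{\lambda^r}{r!}\,\mathsf t_{X_s}(\mathsf N^rz^0),$$
*and the first term is independent of $s$.*

*Proof.* Only the last claim needs an argument. Write $z=z_{M,K}$. Changing the framing by $n\in\mathbb Z$ gives
$$\partial\chi(\theta^nz)=(\lambda+n)\,\kappa(\theta^nz).$$
Both sides have the form $\sum_\alpha\alpha^np_\alpha(n)$, where $\alpha$ runs over the eigenvalues of $\theta$ and the $p_\alpha$ are polynomials. Such an expression determines its polynomials. Summing them over $\alpha$ gives
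$$\partial\chi(\exp(n\mathsf N)z)=(\lambda+n)\,\kappa(\exp(n\mathsf N)z)\qquad\text{for all }n\in k.$$
Now take $n=-\lambda$. ∎

## 5. Manifolds with positive first Betti number

In this section $\mathcal C$ is modular. A zero-framed red meridian around a strand coloured by $Y$ defines a natural endomorphism $\phi_Y$ of $Y$.

**Lemma 5.1.** *For every $Y\in\mathcal C$, the morphism $\phi_Y$ factors through a projective object.*

*Proof.* By [DGGPR, Lem. 2.7], $\phi_Y$ is a multiple of $(\mathrm{id}\otimes\Lambda^{\mathrm{co}})\rho_Y$, where $\Lambda^{\mathrm{co}}$ is a two-sided cointegral of $\mathcal L$. The cointegral identity gives $\rho_Y\phi_Y=\phi_Y\otimes u$. The image of $\phi_Y$ therefore has trivial coaction, and so it is transparent. In a modular category, transparent objects are direct sums of copies of $\mathbf 1$ [Sh]. In particular, the image is semisimple.

Let $Y$ be indecomposable with $\phi_Y\ne0$. There are an indecomposable projective $P$ and a morphism $g:P\to Y$ with $g\phi_P=\phi_Yg\neq0$. The image of $\phi_P$ is non-zero and semisimple, so it is the simple socle of $P$. Hence $g$ is a monomorphism. It splits because $P$ is injective, and so $Y\cong P$.

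Thus $\phi$ vanishes on all non-projective indecomposable objects, which proves the lemma. ∎

*Proof of Theorem 1.3.* Choose a connected non-separating closed oriented surface $\Sigma\subset M$, of genus $g$ say, which meets $T$ transversally in its edges. Cutting along $\Sigma$ gives a connected cobordism from $\Sigma$ to itself. By the Lickorish–Wallace theorem, it is obtained from $\Sigma\times[0,1]$ by surgery on a link in the interior.

Recall that $S^1\times\Sigma$ is surgery on $g$ copies of the zero-framed Borromean rings which share one component $C$. For $g=0$ there is only the unknot $C$. It follows that $(M,T)$ has a bichrome presentation of the following form. One takes the closure of a bichrome tangle, and adds a zero-framed red circle $C$ around all the closing strands. These strands consist of:

- blue strands, one for each point of $T\cap\Sigma$, whose colours have tensor product $V$;
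- $g$ pairs of red strands, where each pair is joined inside the tangle by one arc attached to the top and one arc attached to the bottom.

Cut open an edge of $T$ coloured by $X\in\mathcal I$, and move its ends to the right of the tangle. Close the other strands on the left.

For the moment, colour the upper and the lower red arcs independently. The value of the tangle is dinatural in the colours of the lower arcs. It therefore factors through $j^{\otimes g}$ at the bottom. By naturality, these copies of $j$ can be moved backwards along the closing strands, and through $C$, until they sit on top of the upper arcs. Each closing pair is now a single strand coloured by $\mathcal L$. Insert the integrals for these $g$ components at the upper arcs.

We conclude that the cut-open graph has the value
$$\mathrm{ptr}_Y\big(v\circ(\phi_Y\otimes\mathrm{id}_X)\big)\in\mathrm{End}(X),\qquad Y=\mathcal L^{\otimes g}\otimes V,$$
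for some $v\in\mathrm{End}(Y\otimes X)$. Here $\mathrm{ptr}_Y$ is the left partial trace.

By Lemma 5.1, this endomorphism factors through $Y^\vee\otimes P\otimes X$ for some projective $P$. That object is projective. Its modified trace is therefore zero, by cyclicity and Lemma 2.4. ∎

**Remark 5.2.** The topological field theory of [DGGPR] is built on the projective ideal. Theorem 1.3 shows that this choice is forced in characteristic zero. Suppose that $L'_{\mathsf t}$, for another ideal, were the closed part of a theory valued in ordinary vector spaces, in which the sphere marked by $X$ and $X^\vee$ is dualisable for each $X\in\mathcal I$. The dimension of the state space of this sphere is an invariant of $S^1\times S^2$, so it is zero. Every admissible graph meets such a sphere around one of its edges, and so all invariants vanish.

## 6. The symplectic fermion example

### 6.1. The even sector

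We use the following facts from [BGR, Secs. 5.1, 5.3]. The algebra $\mathsf Q=\mathsf Q(2,\beta)$ has generators $\mathsf K$, $\mathsf f_1^\pm$, $\mathsf f_2^\pm$. The modules with $\mathsf K^2=1$ form its even sector. With $\mathsf K$ as the parity operator, they are the supermodules over the Grassmann algebra on the odd primitive generators $\mathsf f_j^\pm$.

In this description the pivotal structure is that of super vector spaces. The braiding is the super flip composed with $\exp(r)$, where $r$ is a multiple of $\sum_j\mathsf f_j^-\otimes\mathsf f_j^+$. The twist acts as
$$\theta=(1+2\mathsf f_1^+\mathsf f_1^-)(1+2\mathsf f_2^+\mathsf f_2^-).$$

Let $\mathsf Q'\subset\mathsf Q$ be the pivotal unimodular quasi-Hopf subalgebra generated by $\mathsf K$ and $\mathsf f_1^\pm$. Let $U$ be the four-dimensional projective cover of its trivial module. The right modified trace $\mathsf t'$ on projective $\mathsf Q'$-modules can be normalised so that
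$$\mathsf t'_U(\mathrm{id})=0,\qquad\mathsf t'_U(\mathsf f_1^+\mathsf f_1^-)=1.\tag{6.1}$$

**Lemma 6.1.** *On the even sector, the universal invariant of an $n$-framed knot in $S^3$ is $\theta^n$.*

*Proof.* Choose a diagram of writhe $n$ whose crossings all point upwards. Cups and caps contribute nothing. A crossing of sign $\pm$ places the two tensor factors of $\exp(\pm r)$ on the knot. The universal invariant is the product of all these factors along the knot, taken with Koszul signs.

The Grassmann algebra is supercommutative, so the order of the factors is irrelevant. The result is $\exp(n\bar r)$, where $\bar r$ is obtained by multiplying the two tensor factors of $r$. The $1$-framed unknot shows that $\exp(\bar r)=\theta$. ∎

### 6.2. Proof of Theorem 1.2

Let $(\mathcal I,\mathsf t)$ be the pullback of the trace $\tau\boxtimes\mathsf t'$ along the restriction functor
$$\mathcal C\boxtimes\mathsf Q\text{-mod}\longrightarrow\mathcal C\boxtimes\mathsf Q'\text{-mod}.$$
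We regard objects of the source as $\mathsf Q$-modules in $\mathcal C$.

For $P$ projective and $a\in\mathrm{End}(P)$, define $X_a=P\otimes U$ as follows. The subalgebra $\mathsf Q'$ acts on $U$, and the remaining generators act by
$$\mathsf f_2^-=\mathrm{id}_P\otimes\mathsf f_1^-,\qquad\mathsf f_2^+=a\otimes\mathsf f_1^+.$$
The four odd generators then anticommute with each other and with $\mathsf K$, and they square to zero. So $X_a$ lies in the even sector. Its restriction is the projective object $P\boxtimes U$, whence $X_a\in\mathcal I$. This is the construction of $P_\mu$ in [BGR], with $\mu=\mathrm{diag}(1,a)$ now having an operator entry.

The universal invariant in a Deligne product is the product of the universal invariants in the factors. By Lemma 6.1, the factor coming from $\mathsf Q$ acts on $X_a$ as
$$\theta^n=\mathrm{id}+2n\,(1+a)\otimes\mathsf f_1^+\mathsf f_1^- .$$
Using (6.1), the renormalised invariant is $2n\,\tau_P\big((z_K)_P(1+a)\big)$.

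Take $P$ to be a projective generator. If $n\ne0$, then non-degeneracy of $\tau$ shows that these numbers determine $(z_K)_P$, and hence $z_K$. ∎

### 6.3. Comparison with the known values

The computations in [BGR, Secs. 2.5, 3.4] for the colour $P_\mu$ give an independent check of Theorem 1.1(2).

| Knot | Self-linking number | Invariant |
|---|---|---|
| $n$-framed unknot | $n$ | $2n(1+\det\mu)$ |
| $(2,m)$-torus knot | $m$ | $2m(1+\det\mu)$ |
| the loop in the lens space $\mathfrak L(p,q)$ | $-q/p$ | $-2pq(1+\det\mu)$ |

In each row, the derivative of the invariant is the self-linking number times $2\,\partial(\det\mu)$ times the scalar by which $z_{M,K}$ acts on $\mathbf 1$. That scalar is Lyubashenko's invariant of the manifold, which is $1$ for $S^3$ and $p^2$ for $\mathfrak L(p,q)$.
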